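\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\appr}{\mathcal E^\star}
\newcommand{\ms}{m^\star}
\newcommand{\ks}{k^\star}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}

\title{On finite mixture approximation and minimax estimation\\ for arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual upper bound on the risk of estimating a mixture density approximates it with $m$ components and pays about $m/n$ to fit them. We prove that this trade-off is also a lower bound, in every mixture model and around every mixture. If $\ms$ components are needed to approximate a given mixture within Hellinger distance $\epsilon$, then the minimax squared Hellinger risk over the $\epsilon$-ball around it is at least $c\min\{\epsilon^2,(\ms-1)/n\}$. The constant $c$ is universal, and the kernel is only assumed measurable. Consequently, best approximation by finite mixtures determines the minimax risk within a factor $\log n$ for every kernel with polynomial covering numbers, and within constants whenever moment matching is optimal. The proof deletes atoms along a martingale of partial colorings and shows that the accumulated error cannot be learned from the sample. We also settle two approximation problems left open by Ma, Wu and Yang, on Poisson mixtures and on heavy-tailed Gaussian mixtures, and deduce the corresponding minimax rates.
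\end{abstract}

\tableofcontents

\section{Introduction}

Let $\{f_\theta:\theta\in\Theta\}$ be a family of probability densities, called the \emph{kernel}. A \emph{mixing distribution} $P$ on $\Theta$ generates the mixture
\[
f_P(x)=\int f_\theta(x)\,dP(\theta).
\]
We assume only that $f_\theta(x)$ is jointly measurable, that points of $\Theta$ are measurable, and that the dominating measure is $\sigma$-finite on a countably generated $\sigma$-field. Write $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and let $\cP_m$ be the set of distributions on $\Theta$ with at most $m$ atoms. Following Ma, Wu and Yang \cite{MWY}, define
\[
\appr(m,P)\triangleq\inf_{Q\in\cP_m}H^2(f_Q,f_P),\qquad
\ms(\epsilon,P)\triangleq\min\{m:\exists Q\in\cP_m,\ H(f_Q,f_P)\le\epsilon\},
\]
and $\ms(\epsilon,\cP)\triangleq\sup_{P\in\cP}\ms(\epsilon,P)$ for a class $\cP$. The minimax risk of $\cP$ is
\[
R_n(\cP)\triangleq\inf_{\hat f}\sup_{P\in\cP}\E_P H^2(\hat f,f_P),
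\]
where $\hat f$ is a density computed from $n$ independent observations from $f_P$.

Statisticians study $\ms$ because a good finite approximation yields a good estimator \cite{LB99,GW00,GV01}. Up to logarithms, the resulting risk bound is the \emph{index of resolvability} \cite{BC91,Bar94}, here in the form
\[
\rho_n(P)\triangleq\min_{m\ge1}\Big\{\appr(m,P)+\frac mn\Big\},\qquad
\rho_n(\cP)\triangleq\sup_{P\in\cP}\rho_n(P).
\]
The paper \cite{MWY} determined $\ms$ for several classes of Gaussian mixtures and proposed it as a measure of their complexity. It also observed that the known minimax lower bounds agree with $\ms(n^{-1/2},\cP)/n$, although the two quantities were computed by unrelated methods.

This raises a general question: \emph{if a mixture needs many components, must it be hard to estimate?} An estimator need not be a finite mixture. Moreover, $\ms(\epsilon,P)$ describes a single density, whereas a statistical lower bound requires many densities that are hard to tell apart. We show that the answer is nevertheless yes for every kernel, with only a constant loss.

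\subsection{Main results}

To cover classes defined by tail conditions, fix a measurable map $V:\Theta\to\R^r$ and consider mixing distributions under which it is integrable. The case $r=0$, with no constraint, is the main one. Define the neighborhood
\[
\cB(P,\epsilon)\triangleq\Big\{Q\text{ finitely supported}:\ H(f_Q,f_P)\le\epsilon,\ \int V\,dQ=\int V\,dP\Big\}.
\]

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that, for every kernel, every $P$, every $\epsilon>0$ and every $n\ge1$,
\[
R_n(\cB(P,\epsilon))\ \ge\ c\,\min\Big\{\epsilon^2,\ \frac{\ms(\epsilon,P)-1-48r}{n}\Big\}.
\]
\end{theorem}

For $r=0$, the right side has the order of the risk over an $\epsilon$-ball in a regular model with $\ms-1$ parameters. Thus each component that the approximation needs costs a degree of freedom in estimation.

A \emph{moment class} is a set $\cP=\{P:\int V\,dP\in\mathcal C\}$ with $\mathcal C\subset\R^r$ convex. Support constraints are imposed through $\Theta$, so the bounded, sub-Weibull and bounded-moment families of \cite{MWY} are moment classes with $r\le1$. A moment class contains $\cB(P,\epsilon)$ whenever it contains $P$. Let $\cN_n$ be the smallest size of an $n^{-1/2}$-net of $\{f_\theta\}$ in Hellinger distance, with centers in the family.

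\begin{theorem}\label{thm:res}
For every kernel and every $P$,
\begin{equation}\label{eq:res-lower}
\rho_n(P)\lesssim R_n\big(\cB(P,\sqrt{\rho_n(P)})\big)+\frac{r+1}n .
\end{equation}
If $\cN_n<\infty$, a single estimator satisfies, for all $P$,
\begin{equation}\label{eq:res-upper}
\E_PH^2(\hat f,f_P)\lesssim\rho_n(P)\log(2n\cN_n).
\end{equation}
In particular, every moment class satisfies
\[
\rho_n(\cP)\lesssim R_n(\cP)+\frac{r+1}{n}
\qquad\text{and}\qquad
R_n(\cP)\lesssim\rho_n(\cP)\log(2n\cN_n).
\]
\end{theorem}

The oracle inequality \eqref{eq:res-upper} is standard; the new part is \eqref{eq:res-lower}. On the ball in \eqref{eq:res-lower} we have $\rho_n(\cdot)\le4\rho_n(P)$. Hence, for $r=0$ and apart from the additive $1/n$, model selection among finite mixtures is locally minimax at \emph{every} $P$ within the factor $\log(2n\cN_n)$.

The logarithm disappears when the approximation comes from moment matching. Let $\ks(\epsilon,\cP)$ be the least $k\ge1$ for which some bounded measurable $U:\Theta\to\R^k$ satisfies
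\begin{equation}\label{eq:match}
P,Q\in\cP,\quad \int U\,dP=\int U\,dQ\quad\Longrightarrow\quad H(f_P,f_Q)\le\epsilon .
\end{equation}

\begin{theorem}\label{thm:match}
For every moment class and every $\epsilon>0$,
\[
\ms(\epsilon,\cP)\le\ks(\epsilon,\cP)+r+1,\qquad
R_n(\cP)\lesssim\epsilon^2+\frac{\ks(\epsilon,\cP)}n .
\]
If $\ks(\epsilon,\cP)\le A\,\ms(\epsilon/A,\cP)$ for some $A\ge1$ and all $\epsilon$, then $R_n(\cP)+\frac1n\asymp_{A,r}\rho_n(\cP)$.
\end{theorem}

Read in the other direction, Theorem~\ref{thm:main} turns any risk bound into an approximation theorem. It also bounds the number of components that an optimal estimator needs.

\begin{corollary}\label{cor:sparse}
Let $\cP$ be a moment class with $R=R_n(\cP)>0$. For a universal constant $C$,
\[
\ms(C\sqrt R,\cP)\le C(1+r+nR).
\]
Some estimator with risk $O(R)$ over $\cP$ always outputs a mixture with at most this many components.
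\end{corollary}

We outline the proof of Theorem~\ref{thm:main}. Suppose that estimation near $f_P$ is easy. Then, at each nearby finite mixture with many atoms, most perturbations of the weights barely change the density. A random partial coloring among these perturbations deletes a fixed fraction of the atoms. Repeating this produces a martingale of increasingly sparse mixing distributions. The number of rounds is not bounded in terms of $n$ and $\epsilon$, so adding up their errors gives nothing. Instead, we use the endpoint of the martingale as a prior and prove that the posterior mean stays close to $f_P$. The accumulated approximation error is therefore itself an estimation error, which by assumption is small.

\begin{remark}\label{rem:log}
Some factor depending on $\cN_n$ is necessary in \eqref{eq:res-upper}. Take $f_j(x)=1+\tau x_j$, $1\le j\le N$, with respect to the uniform law on $\{\pm1\}^N$, where $\tau^2\le\frac14$ is a small multiple of $\frac{\log N}n$. Sampling atoms gives $\appr(m,P)\le\tau^2/m$, so $\rho_n\lesssim\sqrt{\log N}/n$. Fano's inequality gives $R_n\gtrsim(\log N)/n$. We do not determine the best power of the logarithm in general.
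\end{remark}

\subsection{Comparison with previous results}

Minimax lower bounds for mixture densities have been obtained by constructions adapted to the kernel; see \cite{Kim14,KG22,PW21} for Gaussian mixtures and \cite{PW21,FF26} for Poisson mixtures. For compactly supported Gaussian mixtures, \cite{JPW23} characterized the rate by local entropy, Chen and Wu \cite[Theorem 18]{CW26} determined it, and Hundrieser and Manole \cite{HM26} proved that the nonparametric maximum likelihood estimator attains it. Theorem~\ref{thm:main} holds for all kernels and at each individual $P$. It explains the agreement noticed in \cite{MWY}, and in Section~\ref{sec:bounded} we recover the Gaussian rate from their approximation theorem, uniformly in the width of the support.

The closest general results that we know are in Hilbert space. Donoho \cite{Don93} showed that sparse approximation governs the minimax risk of orthosymmetric classes; see also \cite{YB99}. Siegel and Xu \cite{SX22} and Li and Siegel \cite{LS24} bounded the error of greedy approximation, with signed coefficients, by the entropy numbers of the whole symmetric convex hull of a dictionary. Our Corollary~\ref{cor:entropy} gives convex coefficients and uses only the entropy of a small ball around the target, at one scale. It also holds in Hellinger distance, with no bound on likelihood ratios.

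Two specific problems were left open in \cite[Sections 5.3 and 5.4]{MWY}. For Gaussian mixtures with a bounded $\alpha$th moment, their bounds on the approximation error differ by a factor larger than $m$. For Poisson mixtures, they give an upper bound when the support is short. Theorems~\ref{thm:poisson} and~\ref{thm:moment} give the exact order in both cases.

\subsection{Related work}

The number $\ms(n^{-1/2},\cP)$ is the \emph{statistical degree} of Polyanskiy and Wu \cite{PW20}. Sparsification by repeated colorings is well established in discrepancy theory \cite{DNTT18,RR20,RR22}, where the errors of the rounds are summed. Our Lemma~\ref{lem:color} combines Rothvoss's Gaussian projection \cite{Rot17} with the degrees-of-freedom formula of Meyer and Woodroofe \cite{MW00}. We bound a conditional mean by mutual information as in Russo and Zou \cite{RZ16}. To our knowledge, using the sparsification process as a prior is new. The volume argument for Theorem~\ref{thm:match} adapts the local entropy bound of Compton et al.\ \cite{CLMQZ26} for the convex hull of finitely many densities.

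\subsection{Organization}

Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds on the risk. Section~\ref{sec:app} gives applications, and the appendix contains the computations for specific kernels.

\subsection{Notations}

The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants unless a subscript indicates a dependence. We write $|\cdot|$ for the Euclidean norm, $I(\cdot\,;\cdot)$ for mutual information, and $\TV(f,g)=\frac12\int|f-g|$. We use the joint convexity of $H^2$, $\TV$ and $\KL$, and the inequalities $\TV^2\le H^2\le2\TV$ and $H^2\le\KL\le\chi^2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete mixing distributions}

Richter's theorem \cite{Ric57} states that the integrals of $k$ integrable functions under a probability measure are reproduced by a probability measure on the same space with at most $k+1$ atoms.

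\begin{lemma}\label{lem:discrete}
The set $\cB(P,\delta)$ is nonempty for every $P$ and $\delta>0$.
\end{lemma}

\begin{proof}
Since $L_1$ is separable, $\Theta$ has a finite measurable partition in which one cell has $P$-mass at most $\delta^2/4$, and on each other cell $\{f_\theta\}$ has $L_1$-diameter at most $\delta^2/2$. On each cell of positive mass, replace the conditional law of $P$ by a finitely supported law with the same mean of $V$. The resulting $Q$ satisfies $H^2(f_Q,f_P)\le\int|f_Q-f_P|\le\delta^2$.
\end{proof}

\subsection{Estimation by testing}

We use two results of the Le Cam--Birg\'e theory. For (a) see \cite{Bir06,BB18}, and for (b) see \cite{Bir83} or \cite[Chapter 32]{PW25}.

\begin{lemma}\label{lem:lecam}
\emph{(a)} Let $\mathcal G$ be a countable family of densities with weights $\Delta(g)$ such that $\sum_ge^{-\Delta(g)}\le1$. Some estimator satisfies, for every density $f$,
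\[
\E_fH^2(\hat f,f)\lesssim\inf_{g\in\mathcal G}\Big\{H^2(g,f)+\frac{1+\Delta(g)}n\Big\}.
\]
\emph{(b)} Let $D\ge1$. Suppose that, for every $t\ge\epsilon$, every Hellinger ball of radius $2t$ in a class of densities is covered by $e^D$ balls of radius $t$. Then the minimax risk of the class is $O(\epsilon^2+D/n)$.
\end{lemma}

\section{Achievability via sieves and moment matching}\label{sec:upper}

\begin{proof}[Proof of \eqref{eq:res-upper}]
Consider the mixtures with atoms in a smallest $n^{-1/2}$-net and weights in $\{1/n,2/n,\dots,1\}$. At most $(n\cN_n)^m$ of them have $m$ atoms; give these the weight $\Delta=m\log(2n\cN_n)$. For $Q\in\cP_m$, moving the atoms to the net costs at most $1/n$ in $H^2$. Rounding the masses to multiples of $1/n$ that sum to one costs at most $m/n$ in $L_1$, and hence in $H^2$. Now apply Lemma~\ref{lem:lecam}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
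Let $U:\Theta\to\R^k$ satisfy \eqref{eq:match}. The bound on $\ms$ is Richter's theorem for $(U,V)$.

Put $u(P)=\int U\,dP$ and
\[
K(P,t)=\{u(Q):Q\in\cP,\ H(f_Q,f_P)\le t\}.
\]
These sets are bounded and convex. By convexity of $\cP$ and $H^2$,
\begin{equation}\label{eq:homothety}
K(P,st)\supset u(P)+s^2\big(K(P,t)-u(P)\big),\qquad 0<s\le1.
\end{equation}
Measure volume in the affine hull of $u(\cP)$, using counting measure if it is a point. Since $K(P,\sqrt2)=u(\cP)$, every $K(P,t)$ has positive volume.

Let $t\ge3\epsilon$, and let $f_{P_1},\dots,f_{P_\ell}$ be mixtures from $\cP$ that lie in a ball of radius $2t$ and have pairwise distances greater than $t$. By \eqref{eq:match}, the sets $K(P_i,t/3)$ are disjoint. Label them so that the first has the least volume. All lie in $K(P_1,5t)$, so \eqref{eq:homothety} with $s=1/15$ gives $\ell\le225^k$. A maximal separated set is a cover, and Lemma~\ref{lem:lecam}(b) gives the risk bound.

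Finally, $\rho=\rho_n(\cP)$ satisfies $\ms(\sqrt{2\rho},\cP)\le n\rho$. Under the last hypothesis of the theorem, the choice $\epsilon=A\sqrt{2\rho}$ gives $R_n(\cP)\lesssim A^2\rho$. Also $1/n\le\rho$. The reverse inequality follows from \eqref{eq:res-lower}, which is proved below.
\end{proof}

\section{Converse via random deletion of atoms}\label{sec:lower}

Section~\ref{sec:weights} finds perturbations of the weights that barely change the density. Section~\ref{sec:color} selects one at random that deletes many atoms. Section~\ref{sec:martingale} iterates this step.

\subsection{Perturbing the weights}\label{sec:weights}

Let $Q=\sum_{i=1}^Nw_i\delta_{\theta_i}$ have distinct atoms and positive weights. For $x\in\R^N$ define
\[
Q^x\triangleq\sum_{i=1}^Nw_i(1+x_i)\delta_{\theta_i},\qquad
A_Q(x)\triangleq\int_{\{f_Q>0\}}\frac{\big(\sum_ix_iw_if_{\theta_i}\big)^2}{f_Q}.
\]
The quadratic form $A_Q$ is the Fisher information of the weights. It is finite because $A_Q(x)\le\|x\|_\infty^2$. We restrict it to
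\[
E_Q\triangleq\Big\{x:\ \sum_ix_i=0,\ \sum_iw_ix_i=0,\ \sum_iw_ix_iV(\theta_i)=0\Big\},
\]
which has dimension at least $N-r-2$. For $x\in E_Q\cap[-1,1]^N$, the measure $Q^x$ is a probability distribution with the same mean of $V$ as $Q$, and
\begin{equation}\label{eq:chi}
H^2(f_{Q^x},f_Q)\le\KL(f_{Q^x}\|f_Q)\le\chi^2(f_{Q^x}\|f_Q)=A_Q(x).
\end{equation}
For $x,y\in E_Q\cap[-\frac12,\frac12]^N$, both densities lie between $\frac12f_Q$ and $\frac32f_Q$, so
\begin{equation}\label{eq:pair}
H^2(f_{Q^x},f_{Q^y})\ge\tfrac16A_Q(x-y),\qquad
\KL(f_{Q^x}\|f_{Q^y})\le2A_Q(x-y).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $c_0=3^{-22}/384$. Suppose that $Q$ has $N\ge8(n\delta^2+r+2)$ atoms and $R_n(\cB(Q,\delta))<c_0\delta^2$. Then there is a subspace $E\subset E_Q$ with $\dim E\ge3N/4$ such that
\[
A_Q(x)\le\frac{\delta^2}N|x|^2\qquad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\delta^2/N$. Diagonalize $A_Q$ on $E_Q$, and let $E$ be the span of the eigenvectors with eigenvalue at most $\lambda$. Suppose that $\dim E<3N/4$. Since $\dim E_Q\ge7N/8$, there are $k>N/8\ge2$ orthonormal eigenvectors $u_1,\dots,u_k$ with eigenvalues $\lambda_j>\lambda$. Define
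\[
\Phi z=\sum_{j=1}^kz_j\sqrt{\lambda/\lambda_j}\,u_j,\qquad
K=\{z\in\R^k:\ \|z\|_\infty\le\tfrac12,\ \|\Phi z\|_\infty\le\tfrac12\}.
\]
Then $A_Q(\Phi z)=\lambda|z|^2$, and each row of $\Phi$ has norm at most one.

The set $K$ is an intersection of $k+N\le9k$ symmetric slabs, each of standard Gaussian measure greater than $1/3$. By \v Sid\'ak's inequality \cite{Sid67}, its Gaussian measure is at least the product of these measures, hence at least $3^{-9k}$. A ball of radius $\eta\sqrt k$ has volume at most $(2\pi e\eta^2)^{k/2}$, and so Gaussian measure at most $(\eta\sqrt e)^k$. With $\eta=3^{-11}$, a maximal $\eta\sqrt k$-separated subset $Z$ of $K$ therefore has at least $e^k$ points.

By \eqref{eq:chi}, the distributions $Q^{\Phi z}$, $z\in Z$, belong to $\cB(Q,\delta)$. By \eqref{eq:pair}, any two of their mixtures satisfy
\[
H^2\ge\frac{\lambda\eta^2k}6\ge\frac{\eta^2\delta^2}{48},\qquad
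n\,\KL\le2n\lambda k\le\frac k4 .
\]
By Fano's inequality, every test among them has average error probability at least $1-\frac14-\frac{\log2}k\ge\frac12$. Hence $R_n(\cB(Q,\delta))\ge\frac12\cdot\frac14\cdot\frac{\eta^2\delta^2}{48}=c_0\delta^2$, a contradiction.
\end{proof}

\subsection{A subgaussian partial coloring}\label{sec:color}

\begin{lemma}\label{lem:color}
Let $E\subset\{x\in\R^N:\sum_ix_i=0\}$ be a subspace with $\dim E\ge3N/4$. There is a random vector $\xi\in E\cap[-1,1]^N$, taking finitely many values, such that $\E\xi=0$ and at least $N/8$ coordinates of $\xi$ always equal $-1$. Moreover, for every random variable $Y$ jointly distributed with $\xi$,
\begin{equation}\label{eq:transport}
\E\big|\E[\xi\mid Y]\big|^2\le512\,\big(I(\xi;Y)+\log2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be the Euclidean projection onto the polytope $E\cap[-1,1]^N$. Let $G\sim N(0,I_N)$ and $W=\pi(16G)$. The map $\pi$ is odd and $1$-Lipschitz, so Gaussian concentration gives
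\[
\E e^{\langle u,W\rangle}\le e^{128|u|^2},\qquad u\in\R^N .
\]
Let $F$ be the face of the polytope whose relative interior contains $W$. Almost surely, $\pi$ agrees near $16G$ with the orthogonal projection onto the affine hull of $F$, so its divergence there is $\dim F$. Gaussian integration by parts yields
\[
16\,\E\dim F=\E\langle G,W\rangle\le\E\|G\|_1\le N .
\]
Thus the event $S=\{\dim F<N/8\}$ has probability at least $1/2$. It is invariant under $G\mapsto-G$.

If exactly $t$ coordinates of $W$ equal $\pm1$, then $\dim F\ge\dim E-t$. On $S$ this gives $t>5N/8$. The coordinates of $W$ sum to zero, so at most $N/2$ equal $+1$. Hence more than $N/8$ equal $-1$, and these coordinates equal $-1$ throughout $F$.

Under the law conditioned on $S$, set $\xi=\E[W\mid F]$. This vector takes finitely many values, lies in $F$, and has mean zero by symmetry. By Jensen's inequality, $\E e^{\langle u,\xi\rangle}\le2e^{128|u|^2}$. With $\bar\xi=\E[\xi\mid Y]$, the Donsker--Varadhan inequality gives, for all $u$,
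\[
\langle u,\bar\xi\rangle\le\KL(P_{\xi|Y}\|P_\xi)+\log2+128|u|^2 .
\]
Take $u=\bar\xi/256$ and average over $Y$ to obtain \eqref{eq:transport}.
\end{proof}

\subsection{The deletion process as a prior}\label{sec:martingale}

Define the finite constant $C_0=1+8\sum_{j\ge1}\sqrt{j\,(7/8)^{j-1}}$.

\begin{proposition}\label{prop:key}
Let $0<\delta\le\epsilon/(4C_0)$ and $M_0=8(n\delta^2+r+2)$. If $\ms(\epsilon,P)>M_0$, then $R_n(\cB(P,\epsilon))\ge c_0\delta^2$.
\end{proposition}

\begin{proof}
Suppose that $R_n(\cB(P,\epsilon))<c_0\delta^2$.

\emph{Step 1: the prior.} Every $Q\in\cB(P,\epsilon/2)$ has $N>M_0$ atoms and satisfies $\cB(Q,\delta)\subset\cB(P,\epsilon)$. Lemma~\ref{lem:flat} gives a subspace $E$, and Lemma~\ref{lem:color} then gives a random vector $\xi$. The random distribution $Q^\xi$ has mean $Q$ and at most $7N/8$ atoms. Since $|\xi|^2\le N$, \eqref{eq:chi} gives
\begin{equation}\label{eq:step}
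H^2(f_{Q^\xi},f_Q)\le\KL(f_{Q^\xi}\|f_Q)\le\delta^2 .
\end{equation}
In particular, $Q^\xi\in\cB(P,\epsilon)$.

Let $M_j=(8/7)^jM_0$. By Lemma~\ref{lem:discrete}, for some $J$ there is $Q_J\in\cB(P,\delta)$ with at most $M_J$ atoms. We define $Q_{J-1},\dots,Q_0$ in this order. Call round $j$ \emph{active} if $Q_j$ belongs to $\cB(P,\epsilon/2)$ and has more than $M_{j-1}$ atoms. In an active round, draw $\xi_j$ as above with fresh randomness and set $Q_{j-1}=Q_j^{\xi_j}$. Otherwise set $Q_{j-1}=Q_j$. The process has finitely many possible paths.

By induction, each $Q_j$ belongs to $\cB(P,\epsilon)$, and either has at most $M_j$ atoms or lies outside $\cB(P,\epsilon/2)$. For $j=0$ the first alternative is excluded by hypothesis. Writing $p_j=f_{Q_j}$, we get
\begin{equation}\label{eq:exit}
H(p_0,f_P)>\epsilon/2\quad\text{on every path.}
\end{equation}
Given the path, let $X=(X_1,\dots,X_n)$ be an independent sample from $p_0$. Let $\cF_j$ be the $\sigma$-field generated by $Q_J,\dots,Q_j$. Then $\E[p_0\mid\cF_j]=p_j$.

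\emph{Step 2: the information about one round.} We have $p_{i-1}\le2p_i$ and $p_0\le2^{i-1}p_{i-1}$, so each integral $\int p_0\log(p_{i-1}/p_i)$ converges absolutely. Conditioning it on $\cF_{i-1}$ and using \eqref{eq:step},
\[
\E[\KL(p_0\|p_j)\mid\cF_j]
=\sum_{i=1}^j\E\Big[\int p_0\log\frac{p_{i-1}}{p_i}\,\Big|\,\cF_j\Big]
=\sum_{i=1}^j\E[\KL(p_{i-1}\|p_i)\mid\cF_j]\le j\delta^2 .
\]
Fix a history $Q_J,\dots,Q_j$ for which round $j$ is active. Under the corresponding conditional law, compare the distribution of $X$ with the fixed product density $p_j^{\otimes n}$. By convexity,
\begin{equation}\label{eq:info}
I(\xi_j;X)\le\E\,\KL(P_{X|\xi_j}\|p_j^{\otimes n})\le n\,\E\,\KL(p_0\|p_j)\le nj\delta^2 .
\end{equation}
This bound involves the number of remaining rounds but not $J$.

\emph{Step 3: the posterior mean barely moves.} Let $g_j=\E[p_{j-1}\mid\cF_j,X]$. In an inactive round, $g_j=p_j$. In an active round, $g_j$ is the mixture of $Q_j^{\bar\xi_j}$, where $\bar\xi_j=\E[\xi_j\mid\cF_j,X]$ lies in the same convex set $E\cap[-1,1]^N$ as $\xi_j$, and $N>M_{j-1}$. By \eqref{eq:chi} and Lemma~\ref{lem:flat}, $H^2(g_j,p_j)\le\delta^2|\bar\xi_j|^2/M_{j-1}$. Applying \eqref{eq:transport} and \eqref{eq:info} given $\cF_j$, we obtain
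\begin{equation}\label{eq:round}
\E H^2(g_j,p_j)\le\frac{512\,\delta^2(nj\delta^2+\log2)}{M_{j-1}}\le64\,j\,(7/8)^{j-1}\delta^2 .
\end{equation}

Now put $\bar p_j=\E[p_j\mid X]$. Since $\bar p_{j-1}=\E[g_j\mid X]$, joint convexity gives
\[
\E H^2(\bar p_{j-1},\bar p_j)\le\E H^2(g_j,p_j).
\]
For random densities, $\mathsf d(f,g)\triangleq(\E H^2(f,g))^{1/2}$ satisfies the triangle inequality. As $\bar p_J=p_J$ is within $\delta$ of $f_P$, \eqref{eq:round} yields
\begin{equation}\label{eq:postmean}
\mathsf d(\bar p_0,f_P)\le\delta+\sum_{j=1}^J\mathsf d(\bar p_{j-1},\bar p_j)\le C_0\delta\le\frac\epsilon4 .
\end{equation}

\emph{Step 4: the Bayes risk.} Let $\hat f$ be any estimator. By convexity given $X$, we have $\mathsf d(\hat f,\bar p_0)\le\mathsf d(\hat f,p_0)$. From \eqref{eq:exit} and \eqref{eq:postmean},
\[
\frac\epsilon2\le\mathsf d(p_0,f_P)\le\mathsf d(p_0,\hat f)+\mathsf d(\hat f,\bar p_0)+\mathsf d(\bar p_0,f_P)\le2\,\mathsf d(\hat f,p_0)+\frac\epsilon4 .
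\]
Thus $\E H^2(\hat f,p_0)\ge\epsilon^2/64$. Since $Q_0$ takes values in $\cB(P,\epsilon)$, we get $R_n(\cB(P,\epsilon))\ge\epsilon^2/64>c_0\delta^2$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\ms(\epsilon,P)$, which is finite by Lemma~\ref{lem:discrete}. If $m>16(r+2)$, apply Proposition~\ref{prop:key} with
\[
\delta^2=\min\Big\{\frac{\epsilon^2}{16C_0^2},\frac m{16n}\Big\}.
\]
Otherwise the claim is trivial unless $r=0$ and $2\le m\le32$. In that case $H(f_\theta,f_P)>\epsilon$ for every $\theta$. Take $Q\in\cB(P,\epsilon/2)$. By continuity, the segment from $Q$ to $\delta_\theta$ contains $Q'$ with $H(f_{Q'},f_Q)=h\triangleq\frac12\min\{\epsilon,n^{-1/2}\}$. Both belong to $\cB(P,\epsilon)$, and the laws of their samples are within $\sqrt n\,h\le\frac12$ in total variation. Le Cam's two-point bound gives $R_n(\cB(P,\epsilon))\ge h^2/16$.
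\end{proof}

\begin{proof}[Proof of \eqref{eq:res-lower}]
Put $\rho=\rho_n(P)$ and $\epsilon^2=\rho/2$. Since $\rho\le\epsilon^2+\ms(\epsilon,P)/n$, we have $\ms(\epsilon,P)\ge n\rho/2$. Theorem~\ref{thm:main} gives $R_n(\cB(P,\epsilon))\ge c\,(\rho/2-(1+48r)/n)$. This completes the proof of Theorem~\ref{thm:res}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Take $\epsilon^2=2R/c$ in Theorem~\ref{thm:main}. The minimum cannot be its first term, so $\ms(\epsilon,\cP)\le m\triangleq\lfloor1+48r+nR/c\rfloor$. Let $\hat f$ have risk at most $2R$. In a countable dense subset of $\{f_Q:Q\in\cP_m\}$, let $\tilde f$ be the first element whose distance to $\hat f$ is within $\epsilon$ of the infimum. Then $H(\tilde f,f_P)\le2H(\hat f,f_P)+2\epsilon$ for all $P\in\cP$.
\end{proof}

\section{Applications and extensions}\label{sec:app}

\subsection{Metric entropy and convex hulls}

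Entropy bounds for mixtures are usually derived from bounds on $\ms$. The following converse is a form of Carath\'eodory's theorem with local entropy in place of dimension.

\begin{corollary}\label{cor:entropy}
There are universal constants $c_1,C_1>0$ with the following properties.

\emph{(a)} Let $r=0$. If the mixtures from $\cB(P,\epsilon)$ are covered by $N$ Hellinger balls of radius $c_1\epsilon$, then $\ms(\epsilon,P)\le C_1(1+\log N)$.

\emph{(b)} Let $S$ be a subset of a real Hilbert space and $v\in\operatorname{conv}S$. Suppose that $\{u\in\operatorname{conv}S:\|u-v\|\le\epsilon\}$ is covered by $N$ balls of radius $c_1\epsilon$. Then $v$ is within $\epsilon$ of a convex combination of at most $C_1(1+\log N)$ points of $S$.
\end{corollary}

\begin{proof}
(a) Assume $m=\ms(\epsilon,P)\ge2$, so that $\epsilon^2<2$. For $n=\lceil(m-1)/\epsilon^2\rceil$ we have $\epsilon^2/3\le(m-1)/n\le\epsilon^2$. Theorem~\ref{thm:main} and Lemma~\ref{lem:lecam}(a) give
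\[
\frac{m-1}n\lesssim R_n(\cB(P,\epsilon))\lesssim c_1^2\epsilon^2+\frac{1+\log N}n .
\]
For small $c_1$, the first term on the right is absorbed on the left.

(b) We may assume that $S$ is a finite subset of $\R^d$. For $u\in\operatorname{conv}S$, let $f_u(x)=1+\tau\langle u,x\rangle$ with respect to the uniform law on $\{\pm1\}^d$. Choose $\tau$ so small that $\frac12\le f_u\le\frac32$. Then $u\mapsto f_u$ is affine, and $H^2(f_u,f_{u'})$ lies between $\frac16\tau^2|u-u'|^2$ and $\frac12\tau^2|u-u'|^2$. Apply (a) to the kernel $\{f_u:u\in S\}$ with radius $\tau\epsilon/\sqrt6$, and decrease $c_1$.
\end{proof}

\subsection{Gaussian and Poisson mixtures with bounded support}\label{sec:bounded}

For $\Lambda\ge1$ and $\epsilon\le1/e$, define
\[
\psi(\Lambda,\epsilon)\triangleq\frac{\log(1/\epsilon)}{\log\big(1+\sqrt{\log(1/\epsilon)}/\Lambda\big)} .
\]
Let $\cP^{\mathrm G}_M$ be the class of all distributions on $[-M,M]$, with kernel $N(\theta,1)$. By \cite[Theorem 1]{MWY}, there is a universal $c_2>0$ such that
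\begin{equation}\label{eq:mwy}
\ms(\epsilon,\cP^{\mathrm G}_M)\gtrsim\psi(M,\epsilon),\qquad1\le M\le\epsilon^{-c_2},
\end{equation}
even if the approximating atoms may lie anywhere in $\R$. Let $\cP^{\mathrm{Poi}}_M$ be the class of all distributions on $[0,M]$, with kernel $\mathrm{Poisson}(\theta)$.

\begin{theorem}\label{thm:poisson}
For $\epsilon$ below a universal constant and $1\le M\le\epsilon^{-1/2}$,
\[
\ms(\epsilon,\cP^{\mathrm{Poi}}_M)\asymp\psi(\sqrt M,\epsilon).
\]
This holds whether the approximating atoms range over $[0,M]$ or over $[0,\infty)$.
\end{theorem}

The proof is in Appendices~\ref{app:match} and~\ref{app:poisson}. No further statistical construction is needed to obtain the minimax rates.

\begin{corollary}\label{cor:rates}
There are universal $c_3,n_0>0$ such that, for $n\ge n_0$ and $1\le M\le n^{c_3}$,
\[
R_n(\cP^{\mathrm G}_M)\asymp\frac{\log n}{n\log(1+\sqrt{\log n}/M)},\qquad
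R_n(\cP^{\mathrm{Poi}}_M)\asymp\frac{\log n}{n\log\big(1+\sqrt{(\log n)/M}\big)} .
\]
In both cases $R_n\asymp\ms(n^{-1/2},\cdot)/n$.
\end{corollary}

\begin{proof}
For the upper bounds, use Theorem~\ref{thm:match} with $\epsilon=n^{-1/2}$ and \eqref{eq:kstar} below. For the lower bounds, use Theorem~\ref{thm:main} with $\epsilon=n^{-1/4}$, together with \eqref{eq:mwy} or Theorem~\ref{thm:poisson}. For small $c_3$ and large $n$ we have $2\le\ms(\epsilon,\cdot)\le n\epsilon^2$. The two choices of $\epsilon$ give values of $\psi$ of the same order.
\end{proof}

\subsection{Gaussian mixtures with heavy tails}

Take the kernel $N(\theta,1)$ on $\Theta=\R$, and let $\mathcal M_\alpha(\beta)=\{P:\int|\theta|^\alpha\,dP\le\beta^\alpha\}$.

\begin{theorem}\label{thm:moment}
For each $\alpha>0$ there is $C_\alpha$ such that, for $\beta\ge1$ and $m,n\ge C_\alpha\beta$,
\[
\sup_{P\in\mathcal M_\alpha(\beta)}\ \inf_{Q\in\cP_m}d(f_Q,f_P)\asymp_\alpha\Big(\frac\beta m\Big)^\alpha\quad\text{for }d\in\{\TV,H^2\},
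\]
and $R_n(\mathcal M_\alpha(\beta))\asymp_\alpha(\beta/n)^{\alpha/(1+\alpha)}$.
\end{theorem}

The proof is in Appendix~\ref{app:moment}. Here the statistical degree has order $\beta n^{1/\alpha}$, which is much larger than $nR_n$. Thus the formula $R_n\asymp\ms(n^{-1/2},\cdot)/n$ fails in general, while $R_n\asymp_\alpha\rho_n$ holds for this class.

\appendix
\section{Proofs for specific kernels}

\subsection{Local moment matching}\label{app:match}

The following comparison is standard; see \cite[Section 3.3]{WY20}. The \emph{width} of an interval $[s,t]$ is $t-s$ for the Gaussian kernel and $\sqrt t-\sqrt s$ for the Poisson kernel.

\begin{lemma}\label{lem:moments}
Let $P,Q$ be supported on an interval of width at most $a$. If their moments of order less than $J$ agree, where $J\ge4a^2$, then $\TV^2(f_P,f_Q)\le(4ea^2/J)^J$.
\end{lemma}

\begin{proof}
Assume the interval is not a point, and let $t$ be its right endpoint. Put $v(\theta)=\theta-t$ in the Gaussian case and $v(\theta)=(\theta-t)/\sqrt t$ in the Poisson case. Then $|v|\le2a$ and $\int f_\theta f_{\theta'}/f_t=e^{v(\theta)v(\theta')}$. By Cauchy--Schwarz,
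\[
4\TV^2\le\int\frac{(f_P-f_Q)^2}{f_t}=\sum_{j\ge J}\frac{\big(\int v^j\,d(P-Q)\big)^2}{j!}
\le4\sum_{j\ge J}\frac{(4a^2)^j}{j!}\le4\Big(\frac{4a^2}J\Big)^Je^J .\qedhere
\]
\end{proof}

Consider all distributions on an interval of width $\Lambda\ge1$, and let $L=\log(1/\epsilon)\ge1$. Put $a=\min\{\Lambda,\sqrt L\}$, $\sigma=\sqrt L/a\ge1$ and $J=\lceil22L/\log(1+\sigma)\rceil$. As in \cite{MWY}, cut the interval into $\lceil\Lambda/a\rceil$ cells of width at most $a$. Let $U$ list the functions $\theta^j\mathbf 1\{\theta\in I\}$ over all cells $I$ and $0\le j<J$.

We have $J/a^2\ge22\sigma\ge4e(1+\sigma)$. If $P$ and $Q$ give $U$ the same mean, then Lemma~\ref{lem:moments} on each cell and convexity give $\TV\le\epsilon^{11}$, and hence $H\le\epsilon$. Since $J\lceil\Lambda/a\rceil\lesssim\psi(\Lambda,\epsilon)$,
\begin{equation}\label{eq:kstar}
\ks(\epsilon,\cP^{\mathrm G}_M)\lesssim\psi(M,\epsilon),\qquad
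\ks(\epsilon,\cP^{\mathrm{Poi}}_M)\lesssim\psi(\sqrt M,\epsilon).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:poisson}}\label{app:poisson}

The upper bound follows from \eqref{eq:kstar} and Theorem~\ref{thm:match}. For the lower bound we adapt the trigonometric moment method of \cite{MWY} by an exponential tilt.

Let $m=\ms(\epsilon,\cP^{\mathrm{Poi}}_M)$ with atoms allowed in $[0,\infty)$. Let $P$ be uniform on the points $\theta_l=lM/(m+1)$, $0\le l\le m$. Some $Q\in\cP_m$ has $\TV(f_P,f_Q)\le\epsilon$. Fix $0<h\le1/m$ and put $b=(mh)^2$. For integers $|k|\le m$, the number $z=1-b+\mathrm ikh$ has modulus at most one. The Poisson generating function $e^{\theta(z-1)}$ therefore gives
\[
\Big|\int e^{-b\theta}e^{\mathrm ikh\theta}\,d(P-Q)\Big|\le2\epsilon .
\]
Choose a polynomial $p$ of degree at most $m$, with coefficient vector of Euclidean norm one, such that $p(e^{\mathrm ih\theta})=0$ at every atom of $Q$. The absolute values of the coefficients of the trigonometric polynomial $|p(e^{\mathrm ih\theta})|^2$ sum to at most $m+1$. With $z_l=e^{\mathrm ih\theta_l}$, we obtain
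\begin{equation}\label{eq:poi}
2(m+1)^2\epsilon\ge e^{-bM}\sum_{l=0}^m|p(z_l)|^2 .
\end{equation}

If $m\le M/(2\pi)$, take $h=2\pi/M$. The $z_l$ are then the $(m+1)$th roots of unity, so the sum equals $m+1$, and $bM=4\pi^2m^2/M$.

If $m>M/(2\pi)$, take $h=1/(2m)$, so that $bM\le\pi m/2$. The $z_l$ lie on an arc shorter than $\pi$, and $|z_l-z_k|\ge\frac{M|l-k|}{\pi m(m+1)}$. Lagrange interpolation and $(m+1)^m\le e^mm!$ give
\[
1\le\max_{|z|=1}|p(z)|\le\Big(\frac{2\pi m(m+1)}M\Big)^m\frac{2^m}{m!}\max_l|p(z_l)|
\le\Big(\frac{4\pi em}M\Big)^m\max_l|p(z_l)| .
\]

In both cases \eqref{eq:poi} implies, with $L=\log(1/\epsilon)$ and a universal $C$,
\[
L\le\log\big(2(m+1)^2\big)+Cm\log(1+m/M).
\]
The upper bound gives $m\lesssim\sqrt{ML}+L$. Since $\log M\le L/2$, the first term is at most $2L/3$ for small $\epsilon$. Hence $m\log(1+m/M)\gtrsim L$. If $L\le M$, this gives $m\gtrsim\sqrt{ML}$. If $L>M$, then $m\lesssim L$, so $\log(1+m/M)\lesssim\log(1+\sqrt{L/M})$. Either way, $m\gtrsim\psi(\sqrt M,\epsilon)$. \qed

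\subsection{Proof of Theorem~\ref{thm:moment}}\label{app:moment}

\emph{Upper bounds.} Fix an integer $T\ge1$ and cut $(-T,T)$ into unit intervals. On the two with $j-1\le|\theta|<j$, match the moments of order less than $J_j=\lceil4e^2+2\alpha\log(T/j)\rceil$, including order zero. Since $\sum_{j\le T}\log(T/j)\le T$, this uses $O_\alpha(T)$ functions. By Lemma~\ref{lem:moments}, the conditional mixtures on these intervals differ by at most $(j/T)^\alpha$ in total variation. The masses outside $(-T,T)$ also agree. Thus, if $Q$ matches $P\in\mathcal M_\alpha(\beta)$,
\[
\tfrac12H^2(f_P,f_Q)\le\TV(f_P,f_Q)\le\int\Big(\frac{|\theta|+1}T\Big)^\alpha dP\lesssim_\alpha\Big(\frac\beta T\Big)^\alpha .
\]
Richter's theorem with $T\asymp_\alpha m$ gives the approximation bound. Theorem~\ref{thm:match} with $T\asymp(n\beta^\alpha)^{1/(1+\alpha)}$ gives the risk bound.

\emph{Lower bounds.} Put $T=20m$ and $q=(\beta/(2T))^\alpha$, and let
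\[
P=(1-q)\delta_0+q\,\mathrm{Unif}[T,2T]\in\mathcal M_\alpha(\beta).
\]
For large $C_\alpha$, we have $0.99\,q/T\le f_P\le1.1\,q/T$ on $I=[T+3,2T-3]$. Given $Q\in\cP_m$, let $S$ be the set of points of $[T+4,2T-4]$ at distance at least $3$ from every atom of $Q$. Its length is at least $T-8-6m\ge T/4$.

The standard normal density satisfies $\phi(y-1)+\phi(y+1)\ge12\phi(y)$ for $|y|\ge3$. So $D=f_Q-f_P$ satisfies
\[
D(x-1)+D(x+1)-12D(x)\ge9q/T,\qquad x\in S .
\]
Integrating over $S$ gives $\int_I|D|\ge q/7$, and hence $\TV\ge q/14$. By Cauchy--Schwarz, $\int_I|D|\le H^2+2H\sqrt{1.1q}$, so also $H^2\gtrsim q$.

Thus $\ms(\epsilon,P)>m$ for some $\epsilon$ with $\epsilon^2\asymp_\alpha(\beta/m)^\alpha$. Take $m=\lceil(n\beta^\alpha)^{1/(1+\alpha)}\rceil$, which is admissible and at least $96$ once $n/\beta$ is large enough. Theorem~\ref{thm:main} with $V(\theta)=|\theta|^\alpha$ gives the lower bound on the risk. \qed

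\end{document}
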